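\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\T}{\mathcal T}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Abel maps for curves of compact type\\ from a single Cartier divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coelho and Pacini extended the $d$-th Abel map across the special fiber of a smoothing of a stable curve of compact type. We give a short direct proof of their theorem. In the fibered square of the smoothing, the diagonal becomes a Cartier divisor once we add the square of one tail at each node. This divisor yields the Abel maps of all degrees at once, and their quasistable multidegrees are given by rounding to the nearest integer.
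\end{abstract}

\section{Introduction}

\subsection{Abel maps and degenerations}

The $d$-th Abel map of a smooth projective curve sends $(p_1,\dots,p_d)$ to the line bundle $\O(p_1+\dots+p_d)$. On a nodal curve this rule has two defects: a node is not a Cartier divisor, and the multidegree jumps when a point passes from one component to another. Abel maps were constructed for integral curves by Altman and Kleiman \cite{AK}, and in degree one for stable curves by Caporaso and Esteves \cite{CE}; see also \cite{CCE} and \cite{AAP}. Coelho and Pacini \cite{CP} constructed them in every degree for stable curves of compact type. For curves with two components, Esteves and Osserman \cite{EO} related their fibers to limit linear series.

In this paper we reprove the main theorem of \cite{CP}. The point is that, on a curve of compact type, the obvious remedy for the second defect also removes the first.

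\subsection{The main result}

Let $f\colon\C\to B$ be a smoothing of a curve $C=f^{-1}(0)$. Write $\C^d$ for the $d$-th fibered power of $\C$ over $B$, and $J^d_f$ for the relative Jacobian of degree $d$. Over $B-\{0\}$, the Abel maps of the smooth fibers form a morphism $\alpha^d_f$ from $\C^d-C^d$ to $J^d_f$. Write $J^{\ul e}_C$ for the scheme of line bundles of multidegree $\ul e$ on $C$. Quasistability and the principal component are defined in Section \ref{background}, as in \cite{CP}.

\begin{Thm}[{\cite[Theorem 1.1]{CP}}]\label{Main}
Let $C$ be a stable curve of compact type and genus $g\ge2$, and let $d\ge1$. Let $X$ be the principal component $X^{pr}$ of $C$, or more generally any component of $C$. There is an $X$-quasistable multidegree $\ul e_d$ such that, for each smoothing $f\colon\C\to B$ of $C$, the map $\alpha^d_f$ extends to a $B$-morphism
$$\ol{\alpha^d_f}\colon\C^d\lra J^d_f$$
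with these properties:
\begin{itemize}
\item[(i)] its restriction to $C^d$ takes values in $J_C^{\ul e_d}$ and is the same for all $f$;
\item[(ii)] this restriction descends to a morphism $\beta^d_C\colon S^d(C)\to J_C^{\ul e_d}$ on the symmetric product, again the same for all $f$.
\end{itemize}
\end{Thm}

The proof rests on Proposition \ref{Cartier}: if $\Delta\subset\C^2$ is the diagonal and $Z$ runs over the tails of $C$ not containing $X$, then the Weil divisor
$$D=\Delta+\sum_Z Z\times Z$$
is Cartier. This comes down to the classical fact that the hyperplane $x_1=x_2$ cuts the cone $x_1y_1=x_2y_2$ in two planes. Adding $d$ pullbacks of $D$ and one fixed twist, we get a line bundle on $\C^d\times_B\C$ which induces $\ol{\alpha^d_f}$.

Let us compare this with the other available arguments. The proof in \cite{CP} takes the first Abel map and its quasistability from \cite{CE} and \cite{CCE}. It then raises the degree one step at a time, using \'etale descent and a twist that depends on the previous multidegree, and checks that each step preserves quasistability. One could instead start from the extension of the Abel--Jacobi section over the moduli of pointed curves of compact type (see \cite{GZ}, \cite{MW}, and, with stability conditions, \cite{D}, \cite{KP}). There the curve acquires a rational component when a point reaches a node, so one must construct the modified family and compare its Jacobian with that of $f$. A third standard route is to prove that the part of $J^1_f$ with fixed multidegree is proper over $B$, resolve the rational map from the surface $\C$, and use that an abelian variety contains no rational curves. The proof below needs no earlier Abel map, blowup, descent or induction on $d$. Of $J^d_f$ it uses only the defining property.

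Several ingredients are borrowed. Twisting $\O_C(p)$ by tails containing $p$ is the idea of Caporaso and Esteves \cite{CE}. Their construction is the closest to ours: it uses the strict transforms of the divisors $Z\times Z$ on a blowup of $\C^2$. What we add is that, in compact type, $D$ is already Cartier on $\C^2$. Twisted Abel maps on tuples of smooth points, and the local equations of $\C^2$ and $\Delta$, can be found in \cite[Section 2]{CEP}. The principle behind Lemma \ref{round}, that stability on a tree can be tested one node at a time, is also known; see \cite{KP}. Lemma \ref{center} is proved in \cite{CP} by another method; ours is the classical way of finding the centroid of a tree \cite{J}, \cite{Z}.

\subsection{Notation and Terminology}

We work over an algebraically closed field $k$ of any characteristic, and points are closed points. Throughout, $C$ is a \emph{stable curve of compact type} of genus $g\ge2$. That is, $C$ is a connected projective nodal curve whose dualizing sheaf $\omega_C$ is ample and whose dual graph is a tree. We write $S^d(C)$ for the quotient of $C^d$ by the symmetric group.

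A \emph{component} is an irreducible component, and a \emph{subcurve} is a non-empty reduced union of components. For a proper subcurve $Y$, let $Y'$ be the union of the remaining components, and put $k_Y:=\#(Y\cap Y')$. A \emph{tail} is a proper subcurve $Z$ with $k_Z=1$. It is connected; we write $g_Z$ for its genus and $n_Z$ for the node $Z\cap Z'$. We have
$$g_Z+g_{Z'}=g\quad\text{and}\quad\deg\omega_C|_Z=2g_Z-1.$$
For a component $X$, let $\T(X)$ be the set of tails not containing $X$. Because the dual graph is a tree, $Z\mapsto n_Z$ is a bijection from $\T(X)$ to the set of nodes. For the same reason, if $Y$ is a connected proper subcurve, then $Y'$ is a disjoint union of $k_Y$ tails.

A \emph{smoothing} of $C$ is a proper flat family of curves $f\colon\C\to B$, with $\C$ a smooth surface and $B$ a smooth connected curve, whose fiber over a point $0\in B$ is $C$ and whose other fibers $C_b$ are smooth.

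\section{Technical background}\label{background}

\subsection{Jacobians and multidegrees}

The relative Jacobian $J^d_f$ is the degree-$d$ part of the algebraic space representing the relative Picard functor of $f$ \cite[Section 8.3]{BLR}. Thus, for a $B$-scheme $S$, a line bundle on $S\times_B\C$ with degree $d$ on the fibers over $S$ induces a $B$-morphism $S\to J^d_f$, functorially in $S$. The fiber $J^d_C$ over $0$ is open in $\Pic C$, which is a group scheme locally of finite type over $k$ \cite[Section 8.2]{BLR}. In particular, $J^d_C$ is a separated scheme.

The \emph{multidegree} $\ul e$ of a line bundle on $C$ lists its degrees on the components, and $e_Y$ denotes its degree on a subcurve $Y$. Multidegrees are locally constant in families of line bundles on $C$, so the loci $J_C^{\ul e}$ are open and closed in $J^d_C$.

For a tail $Z$, put $\O_C(Z):=\O_\C(Z)|_C$. Since $Z+Z'=f^*(0)$ is principal near $C$, we have
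$$\O_C(Z)|_{Z'}\simeq\O_{Z'}(n_Z)\quad\text{and}\quad\O_C(Z)|_Z\simeq\O_Z(-n_Z).$$
These restrictions determine $\O_C(Z)$, because any two gluings at $n_Z$ differ by rescaling the bundle on $Z$. Hence \emph{$\O_C(Z)$ is independent of $f$}. It has degrees $-1$ and $1$ on the two components through $n_Z$, and degree $0$ on the others. A tail $W$ with $n_W\ne n_Z$ contains both or neither of these two components. So, for $Z,W\in\T(X)$:
\begin{equation}\label{dual}
\deg\O_C(Z)|_W=
\begin{cases}
-1&\text{if } W=Z,\\
0&\text{if } W\ne Z.
\end{cases}
\end{equation}

Given a multidegree $\ul e$ of total degree $d$ and a subcurve $Y$, put
$$\delta_Y:=e_Y-\frac{d}{2g-2}\deg\omega_C|_Y.$$
We call $\ul e$ \emph{$X$-quasistable} if every proper subcurve $Y$ satisfies
\begin{equation}\label{qs}
|\delta_Y|\le\frac{k_Y}{2},\quad\text{and moreover}\quad\delta_Y>-\frac{k_Y}{2}\ \text{ if } X\subseteq Y.
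\end{equation}
This is Esteves's notion \cite{E} for the canonical polarization, in the numerical form used in \cite[Section 2.1]{CP}.

\begin{Lem}\label{round}
Let $X$ be a component of $C$. A multidegree $\ul e$ of total degree $d$ is $X$-quasistable if and only if $e_Z=m_Z$ for all $Z\in\T(X)$, where
\begin{equation}\label{m}
m_Z:=\left\lceil\frac{d(2g_Z-1)}{2g-2}-\frac12\right\rceil.
\end{equation}
\end{Lem}

\begin{proof}
Note that $\delta_{Y'}=-\delta_Y$, and that $e_Z=m_Z$ means $-\frac12\le\delta_Z<\frac12$. For $Z\in\T(X)$, these two inequalities follow from (\ref{qs}) applied to $Z$ and $Z'$.

Conversely, assume them for all $Z\in\T(X)$. Then $|\delta_W|\le\frac12$ for every tail $W$. Both $\delta_Y$ and $k_Y$ are additive over the connected components of $Y$, so it is enough to check (\ref{qs}) for connected $Y$. In that case $Y'$ is a disjoint union of tails $W_1,\dots,W_{k_Y}$, and $\delta_Y=-\sum_j\delta_{W_j}$. Thus $|\delta_Y|\le k_Y/2$. If $X\subseteq Y$, then each $W_j$ lies in $\T(X)$, so $\delta_{W_j}<\frac12$ and $\delta_Y>-k_Y/2$.
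\end{proof}

\subsection{The principal component}

Our construction works for every component $X$, and this subsection serves only to single one out. Following \cite{CP}, call $X$ \emph{semicentral} if each connected component of $X'$ has genus at most $g/2$.

\begin{Lem}\label{center}
The curve $C$ has a semicentral component. Any two distinct semicentral components meet at a node that splits $C$ into two tails of genus $g/2$.
\end{Lem}

\begin{proof}
Choose $X$ minimizing $\sum_{Z\in\T(X)}g_Z$. Let $Z$ be a connected component of $X'$, and let $X_1\subseteq Z$ be the component meeting $X$. Then $\T(X_1)$ is obtained from $\T(X)$ by replacing $Z$ with $Z'$. By minimality $g_Z\le g_{Z'}$, so $X$ is semicentral.

The genus $g_Z$ increases strictly with the tail $Z$, because $\omega_C$ is ample. Let $X_1\ne X_2$ be semicentral. Each node on the path joining them in the dual tree determines a tail $Z$ with $X_1\subseteq Z$ and $X_2\subseteq Z'$. As $Z\subseteq X_2'$ and $Z'\subseteq X_1'$, both $g_Z$ and $g_{Z'}$ are at most $g/2$, so both equal $g/2$. The tails $Z$ obtained in this way are nested and have the same genus, so there is only one.
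\end{proof}

A tree has no triangles, so there are at most two semicentral components. There is exactly one if no tail has genus $g/2$.

\begin{Def}
The \emph{principal component} $X^{pr}$ is the semicentral component of $C$ if there is only one, and a fixed choice between the two otherwise.
\end{Def}

\section{Abel maps for curves of compact type}

From now on, $X$ is any component of $C$, we write $\T:=\T(X)$, and $f\colon\C\to B$ is a smoothing of $C$.

\subsection{The corrected diagonal}

The threefold $\C^2=\C\times_B\C$ is a hypersurface in the smooth variety $\C\times_k\C$. It is smooth at $(p,q)$ unless $p$ and $q$ are both nodes of $C$, since otherwise one of its projections to $\C$ is smooth at $(p,q)$. By Serre's criterion, $\C^2$ is normal. We regard the diagonal $\Delta$ and the surfaces $Z\times Z$ as reduced Weil divisors on it.

\begin{Prop}\label{Cartier}
The divisor
$$D:=\Delta+\sum_{Z\in\T}Z\times Z$$
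is Cartier on $\C^2$. For each smooth point $p$ of $C$ we have:
\begin{equation}\label{one}
\O_{\C^2}(D)|_{\{p\}\times C}\simeq\O_C(p)\ot\bigotimes_{Z\in\T,\ p\in Z}\O_C(Z).
\end{equation}
\end{Prop}

\begin{proof}
\emph{First step}. We work away from the points $(n,n)$, where $n$ is a node. All other points of $\Delta$ are smooth points of $\C^2$, so $\Delta$ is Cartier there. For $Z\in\T$, the divisor $Z\times Z$ is zero on the open set $(\C-Z)\times_B\C$. On the open set $(\C-Z')\times_B\C$ it coincides with $C\times Z$, the pullback of the Cartier divisor $Z\subset\C$ by the second projection. Hence $Z\times Z$ is Cartier at $(p,q)$ if $p\ne n_Z$, and by symmetry also if $q\ne n_Z$. If $p$ is a smooth point of $C$, then $\Delta$ cuts the reduced point $p$ on $\{p\}\times C$, and the above description of $Z\times Z$ gives (\ref{one}).

\smallskip

\emph{Second step}. Let $n$ be a node, and let $Z$ be the unique tail in $\T$ with $n_Z=n$. By the first step, it remains to prove that $\Delta+Z\times Z$ is Cartier at $(n,n)$.

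Let $t$ be a local parameter of $B$ at $0$. Since $f^*(0)=Z+Z'$, there are local equations $x$ of $Z$ and $y$ of $Z'$ at $n$ with $xy=t$. They are local parameters of $\C$, because $Z$ and $Z'$ meet transversally. Write $x_i,y_i$ for their pullbacks by the $i$-th projection. Then
$$\widehat\O_{\C^2,(n,n)}=k[[x_1,y_1,x_2,y_2]]/(x_1y_1-x_2y_2),$$
and the ideals of $\Delta$ and $Z\times Z$ are $(x_1-x_2,\,y_1-y_2)$ and $(x_1,x_2)$. Both contain $x_1-x_2$. Modulo this element the ring becomes
$$k[[x_1,y_1,y_2]]/\big(x_1(y_1-y_2)\big),$$
and the two ideals become $(y_1-y_2)$ and $(x_1)$, whose intersection is zero. So $x_1-x_2$ generates the ideal of $\Delta\cup(Z\times Z)$ in the completed local ring, and by faithful flatness in the local ring itself. It is therefore a local equation of $\Delta+Z\times Z$.
\end{proof}

\subsection{The construction of the $d$-th Abel map}

On $\C^d\times_B\C$, let $\pi_i$ and $\pi$ be the projections sending $(p_1,\dots,p_d,q)$ to $(p_i,q)\in\C^2$ and to $q\in\C$. With $m_Z$ as in (\ref{m}), define the line bundle:
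$$\L:=\bigotimes_{i=1}^d\pi_i^*\O_{\C^2}(D)\ \ot\ \pi^*\O_\C\Big(-\sum_{Z\in\T}m_ZZ\Big).$$

\begin{proof}[Proof of Theorem \ref{Main}]
For $\ul p=(p_1,\dots,p_d)\in\C^d$, let $\L_{\ul p}$ be the restriction of $\L$ to the fiber over $\ul p$. If $\ul p$ lies over $b\ne0$, then $\L_{\ul p}\simeq\O_{C_b}(p_1+\dots+p_d)$. If all the $p_i$ are smooth points of $C$, put $a_Z:=\#\{i: p_i\in Z\}$. Then (\ref{one}) gives:
\begin{equation}\label{fiber}
\L_{\ul p}\simeq\O_C(p_1+\dots+p_d)\ot\bigotimes_{Z\in\T}\O_C(Z)^{\ot(a_Z-m_Z)}.
\end{equation}
This bundle has total degree $d$. By (\ref{dual}), its degree on $Z\in\T$ is
$$a_Z-(a_Z-m_Z)=m_Z.$$
So its multidegree $\ul e_d$ is $X$-quasistable, by Lemma \ref{round}. Since $C^d$ is connected, $\L_{\ul p}$ has this same multidegree for every $\ul p\in C^d$. Therefore $\L$ induces a $B$-morphism $\ol{\alpha^d_f}\colon\C^d\to J^d_f$, which extends $\alpha^d_f$ and maps $C^d$ to $J_C^{\ul e_d}$.

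The right-hand side of (\ref{fiber}) is independent of $f$. Hence so is $\ul e_d$, and the morphisms $C^d\to J_C^{\ul e_d}$ given by two smoothings agree at all points of a dense open set. As the source is reduced and the target is separated, they are equal. This proves (i).

A permutation of $p_1,\dots,p_d$ only permutes the first $d$ factors of $\L$, so it leaves $\ol{\alpha^d_f}$ unchanged. By the universal property of the quotient, $\ol{\alpha^d_f}|_{C^d}$ descends to a unique morphism $\beta^d_C\colon S^d(C)\to J_C^{\ul e_d}$. By (i) and uniqueness, $\beta^d_C$ is independent of $f$. This proves (ii).
\end{proof}

\begin{Exa}
Suppose that $C$ has just two components $X$ and $Z$, with $g_Z\le g_X$, so that we may take $X^{pr}=X$. Then $D=\Delta+Z\times Z$ and $\ul e_d=(d-m_Z,m_Z)$. Formula (\ref{m}) gives $\ul e_1=(1,0)$. It gives $\ul e_2=(1,1)$ when $4g_Z>g+1$, and $\ul e_2=(2,0)$ otherwise. These are the values computed recursively in \cite[Section 3.1]{CP}.
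\end{Exa}

\subsection{Comparison with the recursive construction}

The proof of Theorem \ref{Main} is complete. We end by checking that, for $X=X^{pr}$, it produces the same maps as \cite{CP}. Here, and only here, we use a theorem of Deligne \cite[Section 9.4, Theorem 1]{BLR}: for a proper flat family of connected nodal curves, the identity component $\Pic^0$ of the relative Picard space, which parametrizes line bundles of multidegree zero, is a scheme separated over the base.

\begin{Prop}
Let $\alpha\colon\C^d\to J^d_f$ be a $B$-morphism that extends $\alpha^d_f$ and maps $C^d$ to $J_C^{\ul e}$ for some $X$-quasistable multidegree $\ul e$. Then $\ul e=\ul e_d$ and $\alpha=\ol{\alpha^d_f}$.
\end{Prop}

\begin{proof}
By Lemma \ref{round}, $\ul e$ and $\ul e_d$ agree on the tails in $\T$, and hence on all tails. The complementary subcurve of a component is a disjoint union of tails, so $\ul e=\ul e_d$. The difference of $\alpha$ and $\ol{\alpha^d_f}$ is then a $B$-morphism $\C^d\to\Pic^0_{\C/B}$ that vanishes on $\C^d-C^d$. This open set is schematically dense, because $\C^d$ is flat over $B$. By separatedness, the difference is zero.
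\end{proof}

\end{document}
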